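\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}
\newcommand{\sP}{\mathsf P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cHom}{\mathcal{H}om}
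\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{Step #1:}}}

\title{Self-extensions of tangent bundles of Quot schemes on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be the Quot scheme of length $d$ quotients of a vector bundle $E$ on a smooth projective curve. Bansal, Sarkar and Vats recently determined $\End(T_Q)$. We compute all the groups $\Ext^i(T_Q,T_Q)$, for every length, every genus and every bundle $E$. When $E$ has rank at least three, we also determine the Yoneda algebra in terms of the projective bundle of $E$. As an application, when the rank and the length are at least two, we show that $T_Q$ is never infinitesimally rigid, and that its deformations are unobstructed exactly when the curve is rational.
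\end{abstract}
\maketitle
\begin{center}
\textbf{Keywords}: Quot scheme, tangent bundle, Yoneda algebra
\end{center}
\begin{center}
\textbf{MSC Number: 14C05, 14F06, 14D15}
\end{center}

\section{Introduction}
All varieties are defined over $\C$. Let $C$ be a smooth projective curve of genus $g$, and $E$ a vector bundle of rank $r\geq1$ on $C$. The Quot scheme $Q=Q_d(E,C)$ of length $d$ quotients of $E$ is smooth and projective of dimension $rd$. It specializes to the symmetric power $C^{(d)}$ for $r=1$, and to $P:=\PP_C(E)$ for $d=1$.

The cohomology of several natural bundles on $Q$ is now known. Biswas, Gangopadhyay and Sebastian \cite{BGS} computed $H^*(Q,T_Q)$. Extension groups of tautological bundles were found by Krug \cite{KrugQuot}, and those of their exterior powers by Marian and Negu\c{t} \cite{MN}. The derived category of $Q$ is described in \cite{Toda} and \cite{MN}.

For the self-extensions of $T_Q$, the closest earlier result is \cite[Theorem A]{BSV}, in which Bansal, Sarkar and Vats describe $\End(T_Q)$ and decide when $T_Q$ is simple or indecomposable. For $r=1$ the cotangent bundle is tautological, so \cite{KrugSym} gives a spectral sequence converging to $\Ext^*(T_Q,T_Q)$, and a formula for $\Ext^1$ when $g\geq2$. For $r,d\geq2$ we know of no computation in positive degree. Our first theorem gives the answer in every degree, with no hypothesis on $C$, $E$ or $d$.

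Let $\omega$ be the canonical bundle of $C$, and $\Delta\subset C\times C$ the diagonal. Let $A=\at(E)$ be the Atiyah bundle of $E$ modulo scalars, so that there is an exact sequence $0\to\ad E\to A\to T_C\to0$. Put
\[
\sH=H^*(C,\cO_C)\oplus H^*(C,T_C)[-1],\qquad
\Lambda^k=\textstyle\bigwedge^kH^1(C,\cO_C),\qquad
\Lambda^{\leq n}=\bigoplus_{k=0}^n\Lambda^k .
\]
Here $\Lambda^k$ has degree $k$, and $[-1]$ raises degrees by one. The space $\sH$ is the Hochschild cohomology of $C$.

\begin{maintheorem}\label{A}
Let $E$ be a vector bundle of rank $r\geq 1$ on $C$, let $d\geq1$, and let $Q=Q_d(E,C)$. There are isomorphisms of graded vector spaces as follows.
\begin{enumerate}
\item[(a)] If $r\geq2$, then
\[
\Ext^*(T_Q,T_Q)\cong
\bigl(\sH\otimes\Lambda^{\leq d-1}\bigr)\oplus
\bigl(H^*(C,\omega\otimes A)\otimes\Lambda^{d-1}\bigr)\oplus
\bigl(\mathsf W\otimes\Lambda^{\leq d-2}\bigr),
\]
where
\[
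\mathsf W=\bigl(H^*(C,\omega)\otimes H^*(C,A)\bigr)\oplus
\begin{cases}
H^*(C\times C,A\boxtimes\cO_C)[-1]&\text{if }r\geq3,\\
H^*(C\times C,(A\boxtimes\cO_C)(\Delta))[-1]&\text{if }r=2.
\end{cases}
\]
\item[(b)] If $r=1$, then
\[
\Ext^*(T_Q,T_Q)\cong
\bigl(H^*(C,\cO_C)\otimes\Lambda^{\leq d-1}\bigr)\oplus
\bigoplus_{k=0}^{d-2}H^0(C,\omega)\otimes H^*\bigl(C,T_C\otimes\textstyle\bigwedge^kN\bigr)[-k],
\]
where $N$ is the dual of the kernel of the evaluation map $H^0(C,\omega)\otimes\cO_C\to\omega$.
\end{enumerate}
\end{maintheorem}

In degree zero, the proof recovers \cite[Theorem A]{BSV} together with its ring structure; see Remark \ref{degreezero}. Theorem \ref{A} also shows that $\Ext^i(T_Q,T_Q)=0$ for $i>d+1$. If $E$ is simple, $r,g\geq2$ and $d\geq3$, it gives
\[
\dim\Ext^1(T_Q,T_Q)=2g+g(g-1)(r^2+2).
\]

Next we describe the product. For $r\geq2$ and $d=1$, the proof of Theorem \ref{A} gives a canonical decomposition
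\[
\sP:=\Ext_P^*(T_P,T_P)=\sH\oplus H^*(C,\omega\otimes A).
\]
Let $d\geq2$. A self-extension $\phi$ of $T_{P^d}$ is a $d\times d$ matrix $(\phi_{ik})$. If $\phi$ is invariant under the symmetric group $\fS_d$, it acts on the normal bundle of the diagonal $\{y_1=y_2\}\subset P^d$ by
\[
\nu(\phi):=(\phi_{11}-\phi_{12})|_{\{y_1=y_2\}}\in\sP\otimes\Lambda^{\leq d-2}.
\]

\begin{maintheorem}\label{B}
Let $r\geq3$ and $d\geq2$. There is an isomorphism of graded algebras
\[
\Ext^*(T_Q,T_Q)\cong
\bigl\{\phi\in\Ext^*_{P^d}(T_{P^d},T_{P^d})^{\fS_d}\ \big|\ \nu(\phi)\in\sH\otimes\Lambda^{\leq d-2}\bigr\}.
\]
\end{maintheorem}

By the K\"unneth formula, this reduces every Yoneda product on $Q$ to products on $P$. For $r\leq2$ we do not determine the whole multiplication. However, we control enough of it to obtain the following application.

\begin{maintheorem}\label{C}
Let $r,d\geq2$. Then $\Ext^1(T_Q,T_Q)\neq0$. The deformations of the vector bundle $T_Q$ on the fixed variety $Q$ are unobstructed if and only if $g=0$.
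\end{maintheorem}

We prove Theorem \ref{A} in \S4 by writing $\Omega_Q$ as a direct image from a nested Quot scheme. The use of nested Quot schemes follows \cite{BGS,KrugQuot,MN}. The main work is to show that a certain long exact sequence breaks up. In rank two this depends on the Cayley--Hamilton identity for the Atiyah class of the universal subsheaf. Theorems \ref{B} and \ref{C} are proved in \S5 and \S6.

\section{Notation and conventions}
\begin{itemize}
\item Projective bundles parametrize rank one quotients. For any $X$, the projections of $C\times X$ are $\pi:C\times X\to C$ and $\tau:C\times X\to X$. Obvious pullbacks are suppressed.

\item We put $V=H^1(C,\cO_C)$ and $\Lambda=\bigwedge^*V$, and fix dual bases $\alpha_i$ of $H^0(C,\omega)$ and $v_i$ of $V$. The component of the class $[\Delta]$ in $H^0(C,\omega)\otimes V$ is a nonzero multiple of $\sum\alpha_i\otimes v_i$. For $g\geq1$, the sequence $0\to\cO\to\cO(\Delta)\to T_C\to0$ gives
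\begin{equation}\label{N}
\pi_*\cO(\Delta)=\cO_C,\qquad
R^1\pi_*\cO(\Delta)=\operatorname{coker}\bigl(T_C\xrightarrow{\sum\alpha_i\otimes v_i}V\otimes\cO_C\bigr)=N.
\end{equation}

\item We identify $H^*(C^{(n)},\cO)=H^*(C^n,\cO)^{\fS_n}$ with the quotient algebra $\Lambda^{\leq n}$ of $\Lambda$, sending $v\in V$ to the sum of its $n$ pullbacks. Put $S=C^{(d)}$. Then $\Lambda$ acts on the cohomology of any coherent sheaf on a variety over $S$.

\item Let $U\subset S$ be the locus of reduced divisors, $\Sigma\subset C\times S$ the universal divisor, $\varphi:Q\to S$ the Hilbert--Chow morphism, and $\Phi=1_C\times\varphi$. Let $0\to\cK\to E\to\cF\to0$ be the universal sequence on $C\times Q$, and $\cT=\cHom(\cK,\cF)$. Thus $T_Q=R\tau_*\cT$. The divisor $\Phi^{-1}\Sigma$ is the zero scheme of $\det(\cK\to E)$, and its ideal kills $\cF$. Primes denote the same objects for length $d-1$; for example $Q'=Q_{d-1}(E,C)$. The addition map $\sigma:C\times S'\to S$ is finite and flat, and identifies $C\times S'$ with $\Sigma$.

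\item For a vector bundle $G$ on $C\times X$, let $\at(G)$ be the sheaf of $\cO_X$-linear differential operators on $G$ of order $\leq1$ with scalar symbol, modulo $\cO_{C\times X}$. It is the derived direct image of $T_{\PP(G)/X}$; see \cite[\S\S3--4]{BGS}. If $D$ is such an operator on $E$, then $\cK\to E\xrightarrow{D}E\to\cF$ is $\cO$-linear. This defines a map
\[
s:A\longrightarrow\cT
\]
on $C\times Q$. For $d=1$ it induces, up to sign, the identification of $A$ with the direct image of $T_P$.

\item For $X$ smooth, the Atiyah class of $G$ has components $a_C(G)\in\Ext^1(G,\omega\otimes G)$ and $a_X(G)\in\Ext^1(G,\Omega_X\otimes G)$. Both are defined for perfect complexes, and are natural for morphisms in the derived category and for pullbacks in $X$. An element $(f,\xi)\in\sH$ acts on $G$ by $f+\xi\cup a_C(G)\in\Ext^*(G,G)$.

\item Let $Z=\{K\subset K'\subset E\}\subset Q\times Q'$ be the nested Quot scheme, with projections $p:Z\to Q$ and $p':Z\to Q'$. Let $x:Z\to C$ record the support of $K'/K$. Then $\rho=(x,p'):Z\to C\times Q'$ is the projective bundle $\PP(\cK')$. Let $\cL$ be its tautological line bundle, and put
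\[
c=c_1(\cL),\qquad\gamma=(x,1):Z\to C\times Z,\qquad\tilde\rho=1_C\times\rho .
\]
As $Z$ is the relative Quot scheme of length one quotients of $\cK'$, we have
\[
T:=T_{Z/Q'}=\cHom(\gamma^*\cK,\cL).
\]
We write $\Omega=T^\vee$, so that $0\to x^*\omega\to\Omega\to\Omega_\rho\to0$ is exact. For $r\geq2$, the inclusion of $x^*\omega$ and the class $c$ give
\begin{equation}\label{omega}
R\rho_*\Omega=\omega\oplus\cO[-1].
\end{equation}
On $Z$, an element $v\in V$ acts as $x^*v+p'^*v$.

\item On $C\times Z$ and on $C\times C\times Q'$, the sheaves $E,A,\cK',\cF',\cT'$ are pulled back using the \emph{first} copy of $C$. On $C\times Z$ we have exact sequences
\begin{gather}
0\to\cK\to\cK'\to\gamma_*\cL\to0,\qquad
0\to\cK'^\vee\to\cK^\vee\to\gamma_*(\cL^{-1}\otimes x^*T_C)\to0,\label{hecke}\\
0\to\gamma_*T\to\cT\to\cB\to0,\qquad\text{where }\cB:=\cHom(\cK,\cF').\label{basic}
\end{gather}
Restriction to $\cK$ gives a map $\cT'\to\cB$. The maps $s$ and $s'$ induce the same map $A\to\cB$.
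\end{itemize}

\section{Preliminary results}
We begin with three elementary facts.

\begin{lemma}\label{elem}
\begin{enumerate}
\item A generically bijective map between isomorphic vector bundles on a projective variety is an isomorphism.
\item Let $W$ be a graded $\Lambda$-module, and let $v\in V$ act on $W\otimes\Lambda^{\leq n}$ by $v\otimes1+1\otimes v$. Then $W\otimes1$ generates this module.
\item A morphism in $D^b(C)$ which is a split surjection on every cohomology sheaf is surjective on hypercohomology.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the determinant is a nonzero constant. For (2), use induction on the degree in the second factor. For (3), use the natural sequences $0\to H^1(C,\mathcal H^{k-1})\to\mathbb H^k\to H^0(C,\mathcal H^k)\to0$.
\end{proof}

Part (1) of the next lemma is a one-step version of a base change formula from \cite[\S4]{KrugQuot}. Put $\beta=1_C\times(\Phi'\circ\rho):C\times Z\to C\times C\times S'$.

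\begin{lemma}\label{nested}
\begin{enumerate}
\item For $G\in D^b(C\times Q)$ we have $(1\times\sigma)^*R\Phi_*G\cong R\beta_*L(1\times p)^*G$, naturally in $G$.
\item The map $p^*\Omega_Q\to\Omega_Z\to\Omega$ induces an isomorphism $\Omega_Q\cong Rp_*\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[\S2]{MN}, the map $(x,p)$ identifies $Z$ with the zero scheme in $\PP_{C\times Q}(\cK^\vee\otimes\omega)$ of the composition
\[
E^\vee\otimes\omega\to\cK^\vee\otimes\omega\to\cO(1),
\]
and $\cO(1)|_Z=\cL^{-1}$. The codimension is $r$, so the Koszul complex resolves $\cO_Z$. Pushing forward this complex and its twist by $\cO(1)$ gives
\begin{align*}
R(x,p)_*\cO_Z&=[\det E^\vee\otimes\det\cK\to\cO]=\cO_{\Phi^{-1}\Sigma},\\
R(x,p)_*\cL^{-1}&=[E^\vee\otimes\omega\to\cK^\vee\otimes\omega]=\mathcal Ext^1(\cF,\omega).
\end{align*}
Since $\Phi^{-1}\Sigma=Q\times_S(C\times S')$, the first formula gives (1), by flat base change and the projection formula.

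We have $\Omega=(x,p)^*\cK\otimes\cL^{-1}$. So the second formula and duality for $\tau$ give
\[
Rp_*\Omega\cong\tau_*\mathcal Ext^1(\cT,\omega)\cong\Omega_Q.
\]
By Lemma \ref{elem}(1), it remains to see that the map in (2) is bijective over $\varphi^{-1}(U)$. There $p$ is \'etale of degree $d$, and a cotangent space of $Q$ is a direct sum of $d$ cotangent spaces of $P$. At the $d$ preimages of a point, the maps $p^*\Omega_Q\to\Omega$ are the projections to these summands.
\end{proof}

\begin{lemma}\label{pushB}
The map $\cT'\to\cB$ has the following properties.
\begin{enumerate}
\item If $r\geq2$, it induces $\cT'\cong R\tilde\rho_*\cB$.
\item If $r\geq3$, it induces $R\tilde\rho_*(\Omega\otimes\cT')\cong R\tilde\rho_*(\Omega\otimes\cB)$.
\item If $r=2$, the induced map $R\tilde\rho_*(\Omega_\rho\otimes\cT')\to R\tilde\rho_*(\Omega_\rho\otimes\cB)$ is identified with the natural map $\cT'[-1]\to\cT'(\Delta)[-1]$.
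\end{enumerate}
\end{lemma}
\begin{proof}
The map is obtained from $\cK'^\vee\to\cK^\vee$ by tensoring with $\cF'$. By the projection formula it suffices to treat $\cK'^\vee\to\cK^\vee$. On $\PP^{r-1}$, the bundle $\cO(-1)$ has no cohomology for $r\geq2$, and $\Omega_{\PP^{r-1}}(-1)$ has none for $r\geq3$. So (1) and (2) follow from the second sequence in \eqref{hecke}. The first sequence in \eqref{hecke} gives $R\tilde\rho_*\cK=\cK'(-\Delta)\subset\cK'$. For $r=2$ the bundle $\Omega_\rho$ is the relative canonical bundle, so duality gives (3).
\end{proof}

The following is essentially due to Biswas, Gangopadhyay and Sebastian \cite{BGS}. We give a proof, since we need to know that the isomorphism in (2) is induced by $s$.

\begin{proposition}\label{bgs}
For every $d\geq0$ the following hold.
\begin{enumerate}
\item $R\varphi_*\cO_Q=\cO_S$.
\item If $r\geq2$, then $s$ induces $A|_\Sigma\cong R\Phi_*\cT$. In particular, $H^*(Q,T_Q)=H^*(C,A)\otimes\Lambda^{\leq d-1}$.
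\item If $r\geq2$, then $R\Phi_*\at(\cK)\cong A(-\Sigma)$, by an isomorphism which is the tautological one away from $\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. As $\sigma$ is faithfully flat, Lemma \ref{nested}(1) allows us to test isomorphisms by applying $R\beta_*$. Then (1) follows from $R\rho_*\cO_Z=\cO$.

Let $r\geq2$. On $C\times Z$, the sheaf $\cK^\vee/E^\vee$ is an extension of $\gamma_*(\cL^{-1}\otimes x^*T_C)$ by $\cK'^\vee/E^\vee$. So the same induction gives
\begin{equation}\label{dualK}
R\Phi_*(\cK^\vee/E^\vee)=0.
\end{equation}

\underline{(2):} Let $\Sigma'_{13}\subset C\times C\times S'$ be the preimage of $\Sigma'$ under the projection to the first and third factors. Then $(1\times\sigma)^*\Sigma=\Delta+\Sigma'_{13}$. Apply $R\beta_*$ to \eqref{basic}, and use $R\rho_*T=\at(\cK')$, Lemma \ref{pushB}(1) and the induction hypothesis. We find that $R\beta_*\cT$ is a sheaf, which fits into an exact sequence
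\[
0\to A(-\Sigma'_{13})|_\Delta\to\beta_*\cT\to A|_{\Sigma'_{13}}\to0 .
\]
The sheaf $A|_{\Delta+\Sigma'_{13}}$ is an extension with the same outer terms. The map $s:A|_{\Delta+\Sigma'_{13}}\to\beta_*\cT$ is the identity on the quotients, because $s$ and $s'$ agree in $\cB$. On the subsheaves, it is an endomorphism of a vector bundle on $\Delta\times S'$. Away from $\Sigma'_{13}$ we have $\cK'=E$, and this endomorphism is the isomorphism given by $s$ in length one. Now apply Lemma \ref{elem}(1).

\underline{(3):} Consider the $\cO_Q$-linear operators $\cK\to E$ of order $\leq1$ whose symbol is a section of $T_C$ times the inclusion. Let $\mathcal D$ be the sheaf of these operators, modulo multiples of the inclusion. We have exact sequences
\[
0\to A\to\mathcal D\to(\cK^\vee/E^\vee)\otimes E\to0,\qquad
0\to\at(\cK)\to\mathcal D\to\cT\to0,
\]
and the composition $A\to\mathcal D\to\cT$ is $s$. By \eqref{dualK}, $R\Phi_*\mathcal D=A$. So by (2), $R\Phi_*\at(\cK)$ is the kernel of $A\to A|_\Sigma$.
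\end{proof}

The action of $\sH$ on $\cK$ induces an action on $T=\cHom(\gamma^*\cK,\cL)$.

\begin{lemma}\label{R}
Let $r\geq2$. This action and the surjection $T\to x^*T_C$ give a decomposition
\[
\Ext^*_Z(T,T)=\bigl(\sH\otimes H^*(Q',\cO)\bigr)\oplus H^*(Z,x^*\omega\otimes T).
\]
The second summand is isomorphic to $H^*(C,\omega\otimes A)\otimes\Lambda^{d-1}$.
\end{lemma}
\begin{proof}
The bundle $\cEnd(T)$ has a filtration with successive quotients $x^*\omega\otimes T$, $\cEnd(T_\rho)$ and $\Omega_\rho\otimes x^*T_C$. Since $\Ext^*(T_{\PP^{r-1}},T_{\PP^{r-1}})=\C$, their derived direct images under $\rho$ are $\omega\otimes\at(\cK')$, $\cO$ and $T_C[-1]$. The inclusion of the first piece, the identity of $T$, and the class $\gamma^*a_C(\cK)$ define a morphism
\[
(\omega\otimes\at(\cK'))\oplus\cO\oplus T_C[-1]\longrightarrow R\rho_*\cEnd(T).
\]
It is an isomorphism in degree zero. In degree one it is a map of line bundles, compatible with base change. So we must show that $\gamma^*a_C(\cK)$ is nonzero on each fibre $F=\rho^{-1}(x_0,K')$.

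On $F$ this class is the Kodaira--Spencer class of the first order deformation $\cK|_{2x_0\times F}$ of $\cK|_{x_0\times F}$. Twisting \eqref{hecke} by $\cO_F(-1)$ gives $R\pi_*(\cK|_{C\times F}(-1))=\cO_{x_0}[-1]$. Hence, for $n=1,2$,
\[
h^0(nx_0\times F,\cK(-1))=\dim\operatorname{Tor}_1^{\cO_C}(\cO_{x_0},\cO_{nx_0})=1.
\]
A trivial deformation would give $2$ for $n=2$. This proves the decomposition.

By Proposition \ref{bgs}(3), the second summand is $H^*(C\times S',\omega\otimes A(-\Sigma'))$. The restriction map $R^*\pi_*\cO_{C\times S'}\to R^*\pi_*\cO_{\Sigma'}$ is the projection $\cO_C\otimes\Lambda^{\leq d-1}\to\cO_C\otimes\Lambda^{\leq d-2}$. So $R\pi_*\cO(-\Sigma')=\cO_C\otimes\Lambda^{d-1}$, which gives the last statement.
\end{proof}

The last lemma of this section is special to rank two.

\begin{lemma}\label{CH}
Let $r=2$. There are classes $\eta_i\in H^2(Q,\Omega_Q)$ and an $\cO_C$-linear map $\theta:A\to R^1\pi_*(\Omega_Q\otimes\cT)$ with the following properties, for every local section $D$ of $A$.
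\begin{enumerate}
\item $\sum_i\alpha_i\otimes\bigl(\eta_i\,s(D)+v_i\,\theta(D)\bigr)=0$ in $\omega\otimes R^2\pi_*(\Omega_Q\otimes\cT)$.
\item The image of $\eta_i$ in $H^2(Z,\Omega_\rho)$ is $x^*v_i\cup c$.
\item The image of $\theta(D)$ in $R^1\pi_*(\Omega_\rho\otimes\cB)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a_C+a_Q$ for the Atiyah class of $\cK$. A Dolbeault representative is locally a $2\times2$ matrix of $(1,1)$-forms. Its entries commute, so it satisfies the Cayley--Hamilton identity. The component of that identity in $H^2(C\times Q,\omega\otimes\Omega_Q\otimes\cEnd\,\cK)$ is
\begin{equation}\label{cayley}
a_Ca_Q+a_Qa_C-\tr(a_Q)a_C=\tr(a_Ca_Q)+\tr(a_C)\bigl(a_Q-\tr(a_Q)\bigr).
\end{equation}
Also $a_Qa_C=\pm a_Ca_Q$. This is the naturality of $a_Q$ for the morphism $a_C:\cK\to\omega\otimes\cK[1]$, since $a_Q(\omega)=0$.

Let $C^\circ\subset C$ be an affine open set with an \'etale coordinate $z$ and a trivialization of $E$. We claim that $s(D)\circ a_C=0$ on $C^\circ\times Q$. Up to sign, $a_C$ is the class of the first jet sequence of $\cK$ along $C$. So it suffices to find an $\cO_Q$-linear operator $\cK\to\cF$ of order $\leq1$ with symbol $s(D)\partial_z$. If $D$ is an endomorphism of $E$, take $k\mapsto D\partial_zk \bmod\cK$. If $D=\partial_z$, take $k\mapsto\frac12\partial_z^2k\bmod\cK$. This works because, for $k\in\cK$,
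\[
\tfrac12\partial_z^2(fk)\equiv\tfrac12f\,\partial_z^2k+(\partial_zf)\,\partial_zk\pmod{\cK}.
\]
The claim follows by linearity in $D$.

Thus $s(D)$ kills the left side of \eqref{cayley}, and on $C^\circ\times Q$ we get
\begin{equation}\label{relation}
\tr(a_Ca_Q)\,s(D)+\tr(a_C)\,\theta_0(D)=0,\qquad\text{where }\theta_0(D)=s(D)\circ(a_Q-\tr a_Q).
\end{equation}
As $C^\circ$ is affine, only the K\"unneth components of the two traces that involve $H^0(C,\omega)$ contribute. For $\tr(a_C)$ this component is a multiple of $\sum\alpha_i\otimes v_i$, because $\det\cK=\det E\otimes\Phi^*\cO(-\Sigma)$. For $\tr(a_Ca_Q)$, write it as $\sum\alpha_i\otimes\eta_i$.

The class $\tr(a_Ca_Q)$ is a nonzero multiple of the component of $\operatorname{ch}_2(\cK)$ with values in $\omega\otimes\Omega_Q$. On $C\times Z$, \eqref{hecke} gives
\[
\operatorname{ch}_2(\cK)=\operatorname{ch}_2(\cK')-[\Delta]\,c+\tfrac12[\Delta]^2 .
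\]
The first and last terms are pulled back along $\tilde\rho$, so they vanish in $H^2(C\times Z,\omega\boxtimes\Omega_\rho)$. Hence $\eta_i$ maps to $x^*v_i\cup c$, up to a nonzero constant independent of $i$. After rescaling the $\eta_i$, and taking for $\theta$ a suitable multiple of $\theta_0$, we obtain (1) and (2).

By Lemma \ref{pushB}(3), the image of $\theta(D)$ in (3) is a section of $\cT'(\Delta)$ over $C^\circ\times C\times Q'$. Under $p^*\Omega_Q\to\Omega_\rho$, the class $a_Q$ maps to the Atiyah class of $\cK$ relative to $\tilde\rho$. This vanishes away from $\Delta$, where $\cK=\cK'$ is a pullback along $\tilde\rho$. So our section is supported on $\Delta$. But $\cT'$ is pulled back from the first and third factors, and $\Delta\times Q'$ is a Cartier divisor flat over these factors. Hence the section is zero.
\end{proof}

\section{Self-extensions of the tangent bundle}
We prove Theorem \ref{A} in six steps. Put
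\[
\sE=\Ext^*(T_Q,T_Q),\qquad\sR=\Ext^*_Z(T,T),\qquad\sB=H^*(C\times Z,\Omega\otimes\cB).
\]

\step{1} We set up a long exact sequence. By Lemma \ref{nested}(2),
\[
\sE=H^*(C\times Q,\Omega_Q\otimes\cT)=H^*(C\times Z,\Omega\otimes\cT).
\]
Tensoring \eqref{basic} with $\Omega$ therefore gives an exact sequence
\begin{equation}\label{les}
\cdots\to\sR^i\to\sE^i\to\sB^i\to\sR^{i+1}\to\cdots,
\end{equation}
compatible with the action of $\Lambda$. For $r\geq2$, Lemma \ref{R} identifies $\sR$ with the first two summands in (a). For $r=1$, we have $\sR=H^*(C\times S',\cO)$, which is the first summand in (b). So it remains to compute $\sB$, and to prove that $\sE\to\sB$ is surjective. If $d=1$ then $\cB=0$, so we assume $d\geq2$ from now on.

\step{2} For $r\geq2$, we show that the image of $H^*(C\times Z,\Omega\otimes\cT')\to\sB$ lies in the image of $\sE$. By \eqref{omega},
\begin{equation}\label{kunneth}
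H^*(C\times Z,\Omega\otimes\cT')=\bigl(H^*(C,\omega)\oplus H^*(C,\cO_C)\,c\bigr)\otimes H^*(Q',T_{Q'}).
\end{equation}
By Proposition \ref{bgs}(2) and Lemma \ref{elem}(2), the module $H^*(Q',T_{Q'})=H^*(C,A)\otimes\Lambda^{\leq d-2}$ is generated over $H^*(Q',\cO)$ by the classes $s'(\zeta)$ with $\zeta\in H^*(C,A)$. So \eqref{kunneth} is spanned by the products $\alpha\cup s'(\zeta)$ with $\alpha\in H^*(Z,\Omega)$. Such a product has the same image in $\sB$ as $\alpha\cup s(\zeta)\in\sE$.

If $r\geq3$, then \eqref{kunneth} maps isomorphically to $\sB$, by Lemma \ref{pushB}(2). This proves (a) for $r\geq3$.

\step{3} We reduce the case $r=2$ to one surjectivity statement. The sequence $0\to x^*\omega\to\Omega\to\Omega_\rho\to0$ gives a long exact sequence $\cdots\to\sB_0^i\to\sB^i\to\sB_1^i\to\cdots$. By Lemma \ref{pushB} and Proposition \ref{bgs}(2), its outer terms are
\begin{align*}
\sB_0&=H^*(C\times Z,x^*\omega\otimes\cB)=H^*(C,\omega)\otimes H^*(C,A)\otimes\Lambda^{\leq d-2},\\
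\sB_1&=H^*(C\times Z,\Omega_\rho\otimes\cB)=H^*(C\times C,(A\boxtimes\cO_C)(\Delta))[-1]\otimes\Lambda^{\leq d-2}.
\end{align*}

\begin{claim}\label{onto}
If $r=2$, the composition $\sE\to\sB\to\sB_1$ is surjective.
\end{claim}

The Claim implies that $0\to\sB_0\to\sB\to\sB_1\to0$ is exact. By Step 2, the image of $\sE$ contains $\sB_0$, so it is all of $\sB$. Thus the Claim implies (a) for $r=2$.

\step{4} We prove Claim \ref{onto} for $g\geq1$. Consider the graded sheaves
\[
\mathcal H^*=R^*\pi_*(\Omega\otimes\cT),\qquad\mathcal G^*=R^*\pi_*(\Omega_\rho\otimes\cB)
\]
on $C$. By Lemma \ref{elem}(3), it suffices to show that $\mathcal H^*\to\mathcal G^*$ is a split surjection.

Lemma \ref{pushB}(3), Proposition \ref{bgs}(2) and \eqref{N} give
\[
\mathcal G^*=A\otimes(\cO_C\oplus N[-1])\otimes\Lambda^{\leq d-2}[-1].
\]
We normalize this so that $c\,s(D)\in\mathcal H^1$ maps to $D\otimes1\otimes1$. Write $\bar v$ for the image in $N$ of $v\in V$. Then $x^*v$ acts on $\mathcal G^*$ through multiplication by $\bar v$ in the middle factor, where $N\cdot N=0$. The class $p'^*v$ acts through multiplication by $v$ in the last factor.

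By Lemma \ref{CH}(1) and \eqref{N}, the map
\[
A\otimes V\to\mathcal H^2,\qquad D\otimes v_i\mapsto\eta_i\,s(D)+v_i\,\theta(D),
\]
descends to a map $\mu:A\otimes N\to\mathcal H^2$. By parts (2) and (3) of that lemma, $\mu(D\otimes n)$ maps to $\pm D\otimes n\otimes1$ in $\mathcal G^2$. Define an $\cO_C$-linear map $\mathcal G^*\to\mathcal H^*$ by
\[
D\otimes1\otimes\lambda\mapsto\lambda\,c\,s(D),\qquad D\otimes n\otimes\lambda\mapsto\lambda\,\mu(D\otimes n).
\]
Compose it with $\mathcal H^*\to\mathcal G^*$. The result sends $D\otimes n\otimes\lambda$ to $\pm D\otimes n\otimes\lambda$, and it sends $D\otimes1\otimes\lambda$ to $\pm D\otimes1\otimes\lambda$ modulo $A\otimes N\otimes\Lambda^{\leq d-2}$. So it is an automorphism of $\mathcal G^*$, as required.

\step{5} We prove Claim \ref{onto} for $g=0$. Here $\Lambda=\C$, and $\sR=\sH$ is concentrated in degrees $0$ and $1$. Moreover
\begin{equation}\label{rational}
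\sB_0=H^*(C,A)[-1],\qquad\sB_1=H^*(C,A(1))^{\oplus2}[-1].
\end{equation}
The kernel of $\Omega\otimes\cT\to\Omega_\rho\otimes\cB$ is an extension of $x^*\omega\otimes\cB$ by $\gamma_*\cEnd(T)$. Its cohomology is therefore $H^1(C,A)$ in degree two, and zero in higher degrees. So the only connecting map on $\sB_1$ that could be nonzero is
\[
H^0(C,A(1))^{\oplus2}\longrightarrow H^1(C,A).
\]
Write $E=\cO(e)\oplus\cO(e+n)$ with $n\geq0$. If $n\leq1$, the target is zero. If $n\geq2$, let $\C^*$ act on the two summands with weights $e$ and $e+n$. All our constructions are equivariant. The target is $H^1(\cO(-n))$ and has weight $-n$. The part of weight $-n$ in the source is $H^0(\cO(1-n))^{\oplus2}=0$. So the map vanishes. This completes the proof of (a).

\step{6} We prove (b). Now $Z=C\times S'$, $\Omega=x^*\omega$ and $\cB=\cT'(\Delta)$. For every $y\in C$ we have $H^0(\omega(y))=H^0(\omega)$ and $H^1(\omega(y))=0$. Hence
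\[
R\pi_*(\Omega\otimes\cB)=H^0(C,\omega)\otimes R\pi_*\cT'.
\]
For $g=0$ this is zero, and we are done.

Let $g\geq1$. Up to sign, $s$ is the natural map from $T_C$ to the normal bundle $\cT=\cO_\Sigma(\Sigma)$. Its zero divisor on $\Sigma=C\times S'$ is the ramification divisor $\Sigma'$ of $\sigma$. So $\cT=T_C(\Sigma')$. Pull back to $C\times C^{d-1}$, apply \eqref{N} and the K\"unneth formula, and take $\fS_{d-1}$-invariants. We find
\[
R^k\pi_*\cT=T_C\otimes\textstyle\bigwedge^kN\quad\text{for }k\leq d-1,\qquad R^k\pi_*\cT=0\quad\text{for }k\geq d.
\]
Moreover, $\xi\otimes\lambda\mapsto\lambda\,s(\xi)$ is the natural surjection $T_C\otimes\Lambda^k\to T_C\otimes\bigwedge^kN$. The same holds for $\cT'$, with $d-1$ in place of $d$. Every object of $D^b(C)$ is the sum of its shifted cohomology sheaves, so $\sB$ is the second summand in (b).

For $k\leq d-2$, consider the composition
\[
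H^0(C,\omega)\otimes R^k\pi_*\cT\to R^k\pi_*(\Omega\otimes\cT)\to R^k\pi_*(\Omega\otimes\cB)=H^0(C,\omega)\otimes R^k\pi_*\cT'.
\]
Here the first arrow pulls back from $C\times Q$ to $C\times Z$ and multiplies by $x^*\alpha$, for $\alpha\in H^0(C,\omega)$. In the target, multiples of $x^*(v\alpha)$ vanish, because $H^1(\omega(y))=0$. So the composition sends $\alpha\otimes\lambda\,s(\xi)$ to $\alpha\otimes\lambda\,s'(\xi)$, and is an isomorphism. By Lemma \ref{elem}(3), $\sE\to\sB$ is surjective. \qed

\begin{remark}\label{degreezero}
For $\alpha\in H^0(C,\omega)$, let $\tilde\alpha\in H^0(Q,\Omega_Q)$ correspond to $x^*\alpha\in H^0(Z,\Omega)$. Over $U$, it is the sum of the pullbacks of $\alpha$ by the $d$ support points. For $d\geq2$ and any $r$, the proof gives
\[
\End(T_Q)=\C\cdot\operatorname{id}\oplus\bigl(H^0(C,\omega)\otimes H^0(C,A)\bigr),
\]
where $\alpha\otimes\zeta$ acts as $T_Q\xrightarrow{\tilde\alpha}\cO_Q\xrightarrow{s(\zeta)}T_Q$. Products are determined by $\tilde\alpha(s(\zeta))=\pm d\,\alpha(\bar\zeta)$, where $\bar\zeta$ is the image of $\zeta$ in $H^0(C,T_C)$. Thus the second summand has square zero, unless $g=1$ and $H^0(C,A)\to H^0(C,T_C)$ is nonzero, that is, unless $E$ is a semihomogeneous bundle on an elliptic curve. In that case $T_Q=\cO_Q\oplus\ker\tilde\alpha$ for $\alpha\neq0$, and $\ker\tilde\alpha$ is simple because every $\alpha\otimes\zeta$ kills it. This is the description found in \cite[Theorem A]{BSV}.
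\end{remark}

\section{The Yoneda algebra}
This section contains the proof of Theorem \ref{B}. Let $r\geq3$ and $d\geq2$. Put $Y=P^d$, and let $\psi:Y\to S$ be the natural map. The natural rational map $Y\dashrightarrow Q$ is not a morphism, so we compare the two varieties inside a stack.

Let $\fX$ be the stack of all maps $E\to F$, not necessarily surjective, where $F$ is a sheaf of length $d$ on $C$. It contains $Q$ as an open substack, and $\varphi$ extends to $\tilde\varphi:\fX\to S$. On $C\times\fX$ let $\cK$ be the complex $[E\to\cF]$ in degrees $0$ and $1$, and put $\mathbb T=R\tau_*R\cHom(\cK,\cF)$. Then $\mathbb T|_Q=T_Q$.

We use Teleman's quantization theorem in the following form; see \cite[\S2]{Teleman} and \cite[Theorem 3.29]{HL}. Let $W$ be a representation of a reductive group $G$, with semistability defined by a character. Each unstable Kempf--Ness stratum has an associated one-parameter subgroup $\lambda$. Let $\eta$ be the absolute value of the $\lambda$-weight of the determinant of its normal bundle, along the fixed locus defining the stratum. Suppose that $R$ is a representation of $G$ whose $\lambda$-weights have absolute value less than $\eta$, for every stratum. Then
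\[
H^*(W,R\otimes\cO)^G\longrightarrow H^*(W^{ss},R\otimes\cO)^G
\]
is an isomorphism. This theorem is applied to universal bundles on quiver moduli in \cite{BBFPR}. The local model below is the framed one loop quiver used in \cite{Toda}.

\begin{lemma}\label{window}
For $G_1,G_2\in\{\cO_\fX,\mathbb T\}$, restriction gives an isomorphism
\[
R\tilde\varphi_*R\cHom(G_1,G_2)\cong R\varphi_*\cHom(G_1|_Q,G_2|_Q).
\]
\end{lemma}
\begin{proof}
The statement is local on $S$. Near the support of a given divisor, trivialize $E$ and choose an \'etale map $z$ to $\mathbb A^1$ which is injective on that support. Let $S^\circ\subset S$ be the open set of divisors in this neighbourhood that are embedded by $z$. Put
\[
M=\C^d,\qquad W=\End(M)\oplus M^{\oplus r},\qquad G=GL(M).
\]
A family of length $d$ sheaves is a module over its support divisor. So $F\mapsto z_*F$ identifies $\fX|_{S^\circ}$ with the base change of $[W/G]\to W/\!/G=\mathbb A^d$ along the \'etale map $S^\circ\to\mathbb A^d$. The open substack $Q$ corresponds to the tuples $(b,m_1,\dots,m_r)$ for which the $m_i$ generate $M$ over $\C[b]$. This is the semistable locus for the determinant character.

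In this model $R\tau_*R\cHom(E,\cF)=M^{\oplus r}$, and $R\tau_*R\cHom(\cF,\cF)$ is the complex $[b,-]:\End M\to\End M$. So $R\cHom(G_1,G_2)$ is built by cones and shifts from the representations $M^{\otimes i}\otimes(M^\vee)^{\otimes l}$ with $i,l\leq2$.

The unstable strata are indexed by the codimension $k\geq1$ of the submodule $M_0$ generated by the $m_i$. The corresponding $\lambda$ has weight $0$ on $M_0$ and weight $-1$ on a complement. The stratum has codimension $rk$, and all its normal weights are $-1$. So $\eta=rk\geq3$, while our representations have weights in $[-2,2]$. The quantization theorem and flat base change finish the proof.
\end{proof}

Let $j:Y\to\fX$ send $(E\to F_i)_{i=1}^d$ to $E\to\bigoplus F_i$. Write $\cK_i,\cF_i,\cL_i$ for the universal objects of the $i$-th factor of $Y$. The projections $j^*\cK\to\cK_k$ induce an $\fS_d$-equivariant morphism
\[
\iota:T_Y=\bigoplus_kR\tau_*R\cHom(\cK_k,\cF_k)\longrightarrow j^*\mathbb T,
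\]
whose cone is $\mathcal N=\bigoplus_{i\neq k}R\tau_*R\cHom(\cF_i,\cF_k)[1]$. The $(i,k)$ summand is $\cL_i^{-1}\otimes\cL_k$ tensored with a complex pulled back from $C^d$. Neither $\cO(-1)$ nor $\Omega_{\PP^{r-1}}(-1)$ has cohomology. So pushing forward along the $i$-th projective bundle shows that
\[
R\psi_*\mathcal N=R\psi_*(\Omega_Y\otimes\mathcal N)=0.
\]

By Lemma \ref{window}, every self-extension $\phi$ of $\cO_Q\oplus T_Q$ extends uniquely to a self-extension $\tilde\phi$ of $\cO_\fX\oplus\mathbb T$. By the vanishing above, there is a unique self-extension $\Theta(\phi)$ of $\cO_Y\oplus T_Y$ with
\[
(1\oplus\iota)\circ\Theta(\phi)=j^*\tilde\phi\circ(1\oplus\iota).
\]
Uniqueness shows that $\Theta$ is a $\Lambda$-linear algebra homomorphism with $\fS_d$-invariant values. By construction, its four blocks are induced by morphisms in the derived category of $S$, such as
\begin{equation}\label{thetaS}
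R\varphi_*\cEnd(T_Q)\longrightarrow\bigl(R\psi_*\cEnd(T_Y)\bigr)^{\fS_d}.
\end{equation}
Over $U$, these morphisms are the isomorphisms given by pullback along the \'etale quotient map $j:\psi^{-1}(U)\to\varphi^{-1}(U)$.

\begin{lemma}\label{fields}
$\Theta$ induces isomorphisms $H^*(T_Q)\cong H^*(T_Y)^{\fS_d}$ and $H^*(\Omega_Q)\cong H^*(\Omega_Y)^{\fS_d}$.
\end{lemma}
\begin{proof}
Both $R\varphi_*T_Q$ and $(R\psi_*T_Y)^{\fS_d}$ are isomorphic to the vector bundle $\sigma_*A$, by Proposition \ref{bgs}(2). Both $R\varphi_*\Omega_Q$ and $(R\psi_*\Omega_Y)^{\fS_d}$ are isomorphic to $\sigma_*\omega\oplus\sigma_*\cO[-1]$, by Lemma \ref{nested}(2) and \eqref{omega}. Apply Lemma \ref{elem}(1) to the maps on cohomology sheaves.
\end{proof}

\textit{Proof of Theorem \ref{B}:} An invariant self-extension of $T_Y$ is determined by its entries $\phi_{11}$ and $\phi_{12}$. This gives
\begin{equation}\label{invariants}
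\Ext^*(T_Y,T_Y)^{\fS_d}=\bigl(\sP\otimes\Lambda^{\leq d-1}\bigr)\oplus\bigl(H^*(T_P)\otimes H^*(\Omega_P)\otimes\Lambda^{\leq d-2}\bigr).
\end{equation}
Here $\sP=\sH\oplus H^*(C,\omega\otimes A)$ by Lemma \ref{R}. Both summands are $H^*(C,\cO_C)$-submodules, so restriction to $\{y_1=y_2\}$ respects this decomposition.

Let $\sE'=\nu^{-1}(\sH\otimes\Lambda^{\leq d-2})$. The map $\nu$ is $\Lambda$-linear and its image contains $\sP\otimes1$. By Lemma \ref{elem}(2), it is surjective. So the quotient of \eqref{invariants} by $\sE'$ is $H^*(C,\omega\otimes A)\otimes\Lambda^{\leq d-2}$. Since $H^*(T_P)\otimes H^*(\Omega_P)\cong\mathsf W$, Theorem \ref{A} shows that $\dim\sE'=\dim\sE$. It therefore suffices to prove that $\sE'\subset\Theta(\sE)$. Let $\phi\in\sE'$. We simplify $\phi$ by subtracting elements of $\sE'\cap\Theta(\sE)$.

First consider the compositions $\zeta\circ\alpha$ with $\zeta\in H^*(T_Y)^{\fS_d}$ and $\alpha\in H^*(\Omega_Y)^{\fS_d}$. They lie in $\Theta(\sE)$ by Lemma \ref{fields}. They are killed by $\nu$, because the first two components of $\alpha$ agree on $\{y_1=y_2\}$. By Lemma \ref{elem}(2), their $(1,2)$ entries span the second summand of \eqref{invariants}. So we may assume that $\phi$ is diagonal.

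Next let $h\in\sH$. It acts on $\mathbb T$ through $\cK$, and its action commutes with the maps $j^*\cK\to\cK_k$. Hence $\operatorname{diag}(h,\dots,h)$ lies in $\Theta(\sE)$. The $\Lambda$-multiples of these classes lie in $\sE'$, and their $(1,1)$ entries span $\sH\otimes\Lambda^{\leq d-1}$, again by Lemma \ref{elem}(2). So we may assume that
\[
\phi_{11}\in H^*(C,\omega\otimes A)\otimes\Lambda^{\leq d-1}=H^*(C\times S',\omega\otimes A).
\]
The condition $\phi\in\sE'$ now says that $\phi_{11}$ restricts to zero on $\Sigma'$. Thus $\phi_{11}$ comes from $H^*(C\times S',\omega\otimes A(-\Sigma'))$.

By Proposition \ref{bgs}(3) and Lemma \ref{nested}(2), there is a map of sheaves
\[
\sigma_*(\omega\otimes A(-\Sigma'))=\varphi_*p_*(x^*\omega\otimes T)\longrightarrow\varphi_*p_*(\Omega\otimes p^*T_Q)=\varphi_*\cEnd(T_Q).
\]
Compose it with \eqref{thetaS}. The result is a morphism from a sheaf to a complex in nonnegative degrees, so it is determined by the induced map to $\psi_*\cEnd(T_Y)$. That sheaf is torsion free, so the map is determined by its restriction to $U$. There it is the inclusion of the invariant diagonal matrices with entries in $\omega\otimes A$. Hence it is this inclusion on all of $S$. Taking cohomology gives $\phi\in\Theta(\sE)$. \qed

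\section{Deformations of the tangent bundle}
\textit{Proof of Theorem \ref{C}:} By Theorem \ref{A}, $\sE^1$ contains $\sH^1=H^1(C,\cO_C)\oplus H^0(C,T_C)$, which is nonzero in every genus.

Suppose $g\geq1$, and choose $0\neq\alpha\in H^0(C,\omega)$. Both maps
\[
H^1(C,A)\to H^1(C,T_C)\xrightarrow{\alpha^2}H^1(C,\omega)
\]
are surjective. So there is $\zeta\in H^1(C,A)$, with image $\bar\zeta\in H^1(C,T_C)$, such that $v:=\alpha\bar\zeta\in V$ satisfies $v\alpha\neq0$. With $\tilde\alpha$ as in Remark \ref{degreezero}, let $\phi\in\sE^1$ be the composition
\[
T_Q\xrightarrow{\tilde\alpha}\cO_Q\xrightarrow{s(\zeta)}T_Q[1].
\]
The map $\sigma_*A=\varphi_*T_Q\to\cO_S$ induced by $\tilde\alpha$ is, up to sign, $\alpha:\sigma_*A\to\sigma_*\cO$ followed by the trace of $\sigma$. Indeed, this can be checked over $U$. Hence $\tilde\alpha(s(\zeta))=\pm v$, and $\phi^2=\pm v\phi$.

By \S4, the space $H^*(C,\omega)\otimes H^*(Q',T_{Q'})$ embeds in $\sB$. The image of $v\phi$ in $\sB$ lies in this subspace, and its component in $H^1(C,\omega)\otimes H^1(Q',T_{Q'})$ is $\pm v\alpha\otimes s'(\zeta)$. This is nonzero by Proposition \ref{bgs}(2), as $d\geq2$. So $\phi^2\neq0$, and the first order deformation $\phi$ does not extend to second order.

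Suppose $g=0$, and write $E=\bigoplus\cO(e_i)$. By \eqref{les}, \eqref{kunneth} and \eqref{rational}, $\sE$ is built from $\sH$ and copies of $H^*(C,A)[-1]$, together with copies of $H^*(C,A(1))[-1]$ when $r=2$. If $|e_i-e_k|\leq1$ for all $i,k$, then $\sE^2=0$ and we are done.

Otherwise, let $\C^*$ act on $\cO(e_i)$ with weight $e_i$. The above description of $\sE$ is equivariant, and $\sH$ has weight zero. For $m\neq0$, the part of weight $m$ in $A$ is a sum of copies of $\cO(m)$. The part of weight zero is an extension of $T_C$ by a trivial bundle. So all weights of $\sE^2$ are negative. All weights of $\sE^1$ are nonnegative; for $r=2$ this uses that the only negative weight of $A$ is at most $-2$.

Construct the Kuranishi map of $T_Q$ from metrics invariant under the unit circle in $\C^*$; see \cite[Chapter VII]{Kobayashi}. It is a holomorphic map from a neighbourhood of $0\in\sE^1$ to $\sE^2$, equivariant under the circle. By the signs of the weights, every term of its Taylor series vanishes. So the deformations of $T_Q$ are unobstructed. \qed

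\end{document}
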